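# Second-Order Asymptotics of Commitment over Discrete Memoryless Channels

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the longest string that can be committed with $n$ uses of a discrete memoryless channel and unlimited noiseless interaction. Its first-order behavior is given by the commitment capacity $C$ of Winter, Nascimento, and Imai. We determine the second-order term. If the correctness, hiding, and binding errors are at most $e^{-\lambda}$, where $\lambda\to\infty$ and $\lambda=o(n)$, the optimal length in nats is
$$nC-\big(\sqrt{2\kappa}+o(1)\big)\sqrt{n\lambda}\,\log\frac n\lambda .$$
The constant $\kappa$ is an explicit function of chi-squared distances, and it is positive whenever all transition probabilities are. For $\kappa>0$ and small fixed errors, the backoff from $nC$ has order $\sqrt n\log n$ instead of the usual $\sqrt n$, and we find its exact coefficient for extractable commitments with vanishing leakage. The converse covers all interactive protocols and uses a committer who covertly alters her channel inputs.

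## I. Introduction

A commitment allows Alice to fix a message that remains hidden from Bob until she reveals it, and that she cannot change in the meantime [1]. Noiseless communication cannot provide both guarantees against computationally unbounded parties, but a noisy channel can [2]. Winter *et al.* [3] showed that the optimal rate of commitment over a non-redundant Discrete Memoryless Channel (DMC) is the maximum equivocation $C=\max_P\mathbb H(X|Y)$. Later works have treated Gaussian channels [4], [5], channels partly controlled by a dishonest party [6], [7], classical-quantum channels [8], and several users [9].

These works concern the leading term of the length, which does not reveal what a given level of security costs at blocklength $n$. For channel coding [10] and secret key agreement from degraded sources [11], the cost of fixed errors has order $\sqrt n$. For commitment, to our knowledge, even the order of the cost was unknown, including for the Binary Symmetric Channel (BSC). We show that it typically carries an additional logarithmic factor. The reason is that Alice can alter about $\sqrt n$ inputs without Bob noticing, and a binding protocol must disclose about $\frac12\log n$ nats for each of them.

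The closest converses are those of [3] and of Tyagi and Watanabe [12]. The bound in [3] exceeds $nC$ and therefore gives no backoff. The bound in [12] concerns correlated sources and yields a strong converse through a reduction involving secret key agreement. Both consider an Alice who is honest while committing. Converses that introduce additional noise on Alice's side appear in [6], [7], for channels whose noise level she can control. Here she has no such control, and her only room to cheat comes from the statistical fluctuations of the channel.

That room is governed by the square-root law of covert communication [13]–[15]. We use the covert process of [14], with the symbol-dependent flip probabilities that Arumugam and Bloch [16] apply to a fixed binary codeword, and we prove a version for adaptively chosen inputs. The main new step shows that, too close to capacity, the altered inputs and the transcript do not determine the message, so that Alice can open in two ways. For achievability, we use the two-challenge hashing protocol of Damgård *et al.* [17] and Crépeau *et al.* [6] with an additive test of the kind used by Hayashi [18]. We choose the test so that it matches the converse. The two bounds agree when the errors vanish. For fixed errors, they agree in the setting of (15), and Remark 2 lists the gaps that remain.

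Sections II and III fix the notation and the model. Section IV constructs the covert process. Section V contains the achievability and converse theorems, and the appendices prove the supporting lemmas.

## II. Notation

Logarithms are natural, boldface letters denote sequences of length $n$, and $d(\cdot,\cdot)$ is the Hamming distance. We write $\mathbb V(P,Q)\triangleq\frac12\sum_y|P(y)-Q(y)|$. We set $\chi_2(P\|Q)\triangleq\sum_{y:Q(y)>0}(P(y)-Q(y))^2/Q(y)$ if $P\ll Q$, and $\chi_2(P\|Q)\triangleq\infty$ otherwise. The standard normal distribution function is $\Phi$, and $z_\epsilon\triangleq\Phi^{-1}(1-\epsilon)$.

The letter $c$ denotes a positive constant whose value may change between occurrences. Constants and asymptotic estimates may depend on the channel and on fixed parameters, but never on the protocol. We write $e^{-\omega(s^2)}$ for a bound $e^{-r_ns^2}$ with $r_n\to\infty$.

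We repeatedly use the Bernstein–Freedman inequality [19]. If $Z$ is a sum of uniformly bounded martingale differences whose conditional variances add up to at most $\nu$, then
$$\mathbb P(Z\ge r)\le\exp\Big(-\frac{r^2}{2\nu+cr}\Big),\qquad r>0.\tag{1}$$

## III. Channel model

Alice is connected to Bob by a DMC with finite alphabets $\mathcal X,\mathcal Y$ and output distributions $W_x$, $x\in\mathcal X$. As in [3], we assume that the channel is *non-redundant*, meaning that no $W_x$ is a convex combination of the others. We also assume $C\triangleq\max_P\mathbb H(X|Y)>0$.

Alice holds a message in $\{1,\dots,M\}$. In the *commit phase*, the parties exchange any finite number of noiseless messages, interleaved with $n$ uses of the DMC. Alice's transmissions are functions of her message, her private coins, and the public transcript so far. Bob's transmissions are functions of his private coins $B$, his channel outputs so far, and the transcript so far. Coins and transmissions take values in finite sets of arbitrary size. We denote the complete transcript by $F$ and Bob's view by $V\triangleq(B,\mathbf Y,F)$.

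In the *reveal phase*, Alice sends an *opening*, which consists of a message and auxiliary data. Bob accepts or rejects as a function of the opening and $V$. The requirements are those of [3].

- **$\epsilon$-correct.** If both parties are honest, Bob accepts with probability at least $1-\epsilon$ for every message.
- **$\eta$-hiding.** If Alice is honest, then for every strategy of Bob, the distributions of his view under any two messages are within variational distance $\eta$.
- **$\delta$-binding.** If Bob is honest, then whatever Alice does in the commit phase, the probability that she produces two openings with different messages, both of which Bob would accept, is at most $\delta$.

Let $M^*(n,\epsilon,\eta,\delta)$ be the largest $M$ for which such a protocol exists.

We also consider a stronger form of binding, in which the committed value is well defined when the commit phase ends (compare [20, Sec. 7.3.2]). A protocol is **$\delta$-extractable** if there is a function of the actual channel inputs and $F$ such that, for every strategy of Alice, an honest Bob accepts a message different from the value of this function with probability at most $\delta$. Let $M_e^*(n,\epsilon,\eta,\delta)$ be the corresponding maximum. An Alice with two openings can select one that differs from the extracted value, so $M_e^*\le M^*$.

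Our results involve the quantities
$$w(x)\triangleq\Big[\min_\mu\chi_2\Big(\sum_{x'\ne x}\mu(x')W_{x'}\,\Big\|\,W_x\Big)\Big]^{-1},\qquad \kappa\triangleq\min_{P:\ \mathbb H(X|Y)=C}\ \sum_xP(x)w(x),\tag{2}$$
where $\mu$ ranges over distributions on $\mathcal X\setminus\{x\}$ and $1/\infty=0$. Non-redundancy makes $w(x)$ finite, and $w(x)>0$ exactly when $W_{x'}\ll W_x$ for some $x'\neq x$. We fix a distribution $P^*$ attaining $\kappa$ and, when $w(x)>0$, a minimizer $\mu_x$.

## IV. Preliminaries

The first lemma shows that $w(x)$ describes both a test for the claim that $x$ was sent and a perturbation of $x$ that is hard to detect.

**Lemma 1.** *There exist functions $u_x:\mathcal Y\to\mathbb R$ such that*
$$\mathbb E_{W_x}u_x=0,\qquad \mathbb E_{W_x}u_x^2=w(x),\qquad \mathbb E_{W_{x'}}u_x\ge1\quad\text{for all }x'\ne x,\tag{3}$$
*and, for every $\alpha$,*
$$(1-\alpha w(x))W_x+\alpha w(x)\sum_{x'}\mu_x(x')W_{x'}=W_x\cdot(1+\alpha u_x).\tag{4}$$
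*Terms multiplied by $w(x)=0$ are read as zero. There also exists a conditional distribution $R(x|y)$ such that*
$$\sum_yW_x(y)\log\frac1{R(x|y)}\le C\quad\text{for all }x.\tag{5}$$

Lemma 1 is proved in Appendix A.

We now define the covert process for an arbitrary protocol. Fix $\gamma\in(0,1)$ and a sequence $s=s_n$ with $\inf_ns_n>0$ and $s=o(\sqrt n)$. Set
$$\alpha\triangleq\frac{s}{\sqrt{n(\kappa+\gamma)}},\tag{6}$$
so that $\alpha\to0$. Alice draws a uniform message $K$, and $A$ denotes $K$ together with the coins of her honest algorithm. She runs that algorithm, which prescribes inputs $X_1,X_2,\dots$.

Call index $i$ *active* if $\sum_{j\le i}w(X_j)\le n\kappa$. At an inactive index, she sends $\tilde X_i=X_i$. At an active index with $X_i=x$, she sends a symbol $\tilde X_i$ drawn from
$$\Pi(\tilde x|x)\triangleq(1-\alpha w(x))\mathbb 1\{\tilde x=x\}+\alpha w(x)\mu_x(\tilde x).$$
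The honest algorithm is not told of these changes. Let $N$ be the vector of symbol counts of $\mathbf X$ over the active indices. It takes at most $(n+1)^{|\mathcal X|}$ values. It determines the set of active indices, which is an initial segment, as well as
$$v\triangleq\sum_{i\text{ active}}w(X_i)\le n\kappa,\qquad\sigma\triangleq\sqrt{s^2-\alpha^2v}.$$
For the analysis only, we append a variable $G$ with conditional distribution $\mathcal N(\sigma,1)$. It makes the total variance of the log-likelihood ratio below essentially the same for all input sequences. We denote the resulting law by $\mathbb P_1$.

The reference law $\mathbb P_0$ is that of an honest execution with a uniform message, in which $Y_i\sim W_{X_i}$. We extend it with an independent $G\sim\mathcal N(0,1)$ and with symbols $\tilde X_i$ that do not affect the execution. At an inactive index, $\tilde X_i=X_i$. At an active index with $(X_i,Y_i)=(x,y)$, we draw $\tilde X_i$ from
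$$\Gamma(\tilde x|x,y)\triangleq\frac{\Pi(\tilde x|x)W_{\tilde x}(y)}{W_x(y)(1+\alpha u_x(y))},\tag{7}$$
which is a distribution by (4). Finally, define
$$\Omega\triangleq(\tilde{\mathbf X},N,G,V),\qquad\Lambda\triangleq\sum_{i\text{ active}}\log\big(1+\alpha u_{X_i}(Y_i)\big)+\sigma G-\frac{\sigma^2}2 .$$

**Lemma 2.** *The following hold for every protocol.*

1. *We have $d\mathbb P_1/d\mathbb P_0=e^\Lambda$ and, for each fixed $\theta\in\mathbb R$,*
$$\log\mathbb E_0e^{\theta\Lambda}=\Big(\frac{\theta(\theta-1)}2+o(1)\Big)s^2.\tag{8}$$
2. *There is a function $\tilde\Lambda$ of $\Omega$ with $\mathbb P_1(|\Lambda-\tilde\Lambda|>\gamma s^2)\le e^{-\omega(s^2)}$.*
3. *Under $\mathbb P_1$, the conditional distribution of $A$ given $\Omega$ depends only on $(\tilde{\mathbf X},N,F)$.*

Lemma 2 is proved in Appendix B.

## V. Main result

We treat vanishing errors and fixed errors in parallel, beginning with achievability.

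**Theorem 1.** *Consider the model of Section III.*

*(i) If $\lambda=\lambda_n\to\infty$ and $\lambda=o(n)$, then*
$$\log M_e^*(n,e^{-\lambda},e^{-\lambda},e^{-\lambda})\ge nC-\big(\sqrt{2\kappa}+o(1)\big)\sqrt{n\lambda}\log\frac n\lambda .$$

*(ii) If $\epsilon,\delta>0$ are fixed with $\epsilon+\delta<1$, and $\log(1/\eta_n)=o(\log^2n)$, then*
$$\log M_e^*(n,\epsilon,\eta_n,\delta)\ge nC-\Big(\frac{z_\epsilon+z_\delta}2\sqrt\kappa+o(1)\Big)\sqrt n\log n .$$

*Proof.* In case (ii), set $\lambda\triangleq\max\{\log(1/\eta_n),\log n\}$. The protocol depends on a threshold $b$ and a radius $t$ with $1\le t=o(n)$, which we choose at the end.

*a) Protocol construction.* Set
$$L_1\triangleq\big\lceil(en|\mathcal X|/t)^t\big\rceil,\qquad L_2\triangleq\lceil n^3e^\lambda\rceil,\qquad\rho\triangleq(\lambda/n)^{1/4},$$
and identify the messages with $\mathbb Z_M$. To commit to $k$, the parties take four steps.

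1. Alice draws $\mathbf X$ i.i.d. from $P^*$ and sends it over the DMC.
2. Bob announces a uniformly random function $h_1:\mathcal X^n\to\{1,\dots,L_1\}$, and Alice returns $h_1(\mathbf X)$.
3. Bob announces a uniformly random function $h_2:\mathcal X^n\to\{1,\dots,L_2\}$, and Alice returns $h_2(\mathbf X)$.
4. Alice announces a uniformly random function $h_3:\mathcal X^n\to\mathbb Z_M$ and the value $k+h_3(\mathbf X)$.

An opening is a pair $(k,\mathbf x)$. Bob accepts it if it is consistent with the three values that Alice announced and
$$\Big|\sum_iw(x_i)-n\kappa\Big|\le\rho n,\qquad S(\mathbf x,\mathbf Y)\triangleq\sum_iu_{x_i}(Y_i)\le b.\tag{9}$$

*b) Correctness analysis.* By (1), the first condition in (9) fails for an honest Alice with probability at most $2e^{-c\sqrt{n\lambda}}=o(e^{-\lambda})$. The correctness error is therefore at most $\beta_0+o(e^{-\lambda})$, where
$$\beta_0\triangleq\mathbb P\big(S(\mathbf X,\mathbf Y)>b\big).$$
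By (3), $S(\mathbf X,\mathbf Y)$ is a sum of bounded i.i.d. variables with mean $0$ and variance $\kappa$.

*c) Hiding analysis.* Alice's two replies take at most $L_1L_2$ values, however Bob chooses his functions. This gives the following bound, proved in Appendix C.

**Lemma 3.** *For large $n$, the protocol is $e^{-\lambda}$-hiding for some $M$ with*
$$\log M\ge nC-t\log\frac nt-O\big(t+\sqrt{n\lambda}\big).\tag{10}$$

*d) Binding analysis.* Condition on the sequence $\tilde{\mathbf x}$ that Alice actually sends. The Hamming ball $\mathcal B$ of radius $t$ around it has at most $L_1$ elements, and $L_1=e^{o(n)}$. The probability that $h_1$ maps some $n$ elements of $\mathcal B$ to a common value is at most
$$L_1\binom{|\mathcal B|}{n}L_1^{-n}\le\frac{L_1}{n!}=o(e^{-\lambda}).$$
Outside this event, fewer than $n$ elements of $\mathcal B$ agree with Alice's first reply. They are fixed before $h_2$ is drawn, so two of them collide under $h_2$ with probability at most $n^2/L_2=o(e^{-\lambda})$.

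Hence, except with probability $o(e^{-\lambda})$, at most one element of $\mathcal B$ agrees with both replies. The extractor outputs the message that this element determines through step 4. If there is no unique such element, it outputs an arbitrary message. Outside the exceptional event, any accepted opening of another message uses a sequence $\mathbf x\notin\mathcal B$.

Bob's announcements are independent of $\mathbf Y$, so Alice's opening is independent of $\mathbf Y$ given $\tilde{\mathbf x}$. The extraction error is thus at most $\beta_1+o(e^{-\lambda})$, where
$$\beta_1\triangleq\max\ \mathbb P\big(S(\mathbf x,\mathbf Y)\le b\mid\tilde{\mathbf x}\text{ is sent}\big).$$
The maximum is over pairs with $d\triangleq d(\mathbf x,\tilde{\mathbf x})>t$ for which $\mathbf x$ satisfies the first condition in (9). For such a pair, the summands of $S$ are independent and bounded, and (3) gives
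$$\mathbb ES\ge d,\qquad|\operatorname{Var}S-n\kappa|\le\rho n+cd.\tag{11}$$

*e) Asymptotic behavior.* Fix $\gamma>0$. In case (i), take $b=\sqrt{2(\kappa+\gamma)n\lambda}$ and $t=2b$. By (1) and (11),
$$\beta_0\le\exp\Big(-\frac{b^2}{2n\kappa+cb}\Big),\qquad\beta_1\le\max_{d\ge2b}\ \exp\Big(-\frac{(d-b)^2}{2n(\kappa+\rho)+cd}\Big).$$
The maximum is attained at $d=2b$. Since $b=o(n)$ and $\rho\to0$, both bounds are $o(e^{-\lambda})$. Moreover,
$$t\log\frac nt=\sqrt{2(\kappa+\gamma)n\lambda}\,\log\frac n\lambda+O(\sqrt{n\lambda}).$$
Substituting in (10) and letting $\gamma\downarrow0$ proves (i).

In case (ii), take $b=(z_\epsilon\sqrt\kappa+\gamma)\sqrt n$ and $t=b+(z_\delta\sqrt\kappa+\gamma)\sqrt n$. Then $t\ge2\gamma\sqrt n$ because $z_\epsilon+z_\delta>0$. Pairs with $d>n^{3/4}$ contribute $o(1)$ to $\beta_1$ by Chebyshev's inequality. For $t<d\le n^{3/4}$, we have $\operatorname{Var}S=n\kappa+o(n)$ uniformly, and $S\le b$ implies $S-\mathbb ES\le b-t$. If $\kappa>0$, the Berry–Esseen theorem gives
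$$\limsup\beta_0\le\Phi(-z_\epsilon-\gamma/\sqrt\kappa)<\epsilon,\qquad\limsup\beta_1\le\Phi(-z_\delta-\gamma/\sqrt\kappa)<\delta .$$
If $\kappa=0$, both probabilities vanish by Chebyshev's inequality. Finally, $\sqrt{n\lambda}=o(\sqrt n\log n)$ and $\log(n/t)=\frac12\log n+O(1)$. Substituting in (10) and letting $\gamma\downarrow0$ proves (ii). ∎

**Theorem 2.** *Consider the model of Section III.*

*(i) If $\lambda=\lambda_n\to\infty$ and $\lambda=o(n)$, then*
$$\log M^*(n,e^{-\lambda},e^{-\lambda},e^{-\lambda})\le nC-\big(\sqrt{2\kappa}-o(1)\big)\sqrt{n\lambda}\log\frac n\lambda .$$

*(ii) If $\epsilon,\eta,\delta>0$ are fixed with $\epsilon+\eta+\delta<1$, then both $\log M_e^*(n,\epsilon,\eta,\delta)$ and $\log M^*(n,\epsilon,\eta,\delta^2)$ are at most*
$$nC-\Big(\frac{z_{\epsilon+\eta}+z_\delta}2\sqrt\kappa-o(1)\Big)\sqrt n\log n .$$

*Proof.* We first show that a long hidden message cannot be recovered from $\Omega$. We then turn this uncertainty into a cheating strategy and bound its success probability in each regime.

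*a) Uncertainty analysis.* The covert process alters about $\kappa n\alpha$ positions, and each of them carries about $\log(1/\alpha)$ nats. The next lemma, proved in Appendix D, shows that this amount is unavailable for the message.

**Lemma 4.** *Suppose that a protocol is $\eta$-hiding and*
$$\log M\ge nC-(\kappa-\gamma)\,n\alpha\log\frac1\alpha.\tag{12}$$
*Then every function $g$ satisfies $\mathbb P_0(K=g(\Omega))\le\eta+e^{-\omega(s^2)}$.*

For the values of $s$ chosen below, we assume that (12) holds for infinitely many $n$ and derive a contradiction along that subsequence.

*b) Cheating strategy.* Alice commits using the covert process, so that the execution has law $\mathbb P_1$. Her first opening is the honest one computed from $(A,F)$. Let $\mathcal E$ be the event that Bob accepts it. Correctness gives $\mathbb P_0(\mathcal E^c)\le\epsilon$.

For her second opening, she draws a fresh $A'$ from the conditional distribution of $A$ given $(\tilde{\mathbf X},N,F)$, all of which she knows. She then computes the honest opening from $(A',F)$. By Lemma 2.3, $A$ and $A'$ are conditionally i.i.d. given $\Omega$. The quantities $K,\Lambda,\mathcal E$ are determined by $(A,\Omega)$, and we write $K',\Lambda',\mathcal E'$ for their counterparts determined by $(A',\Omega)$. The probability of a double opening is
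$$p\triangleq\mathbb P_1(\mathcal E\cap\mathcal E'\cap\{K\ne K'\}).$$

*c) Vanishing errors.* Take $s^2=8(1-\gamma)\lambda/(1+4\gamma)^2$. By (8),
$$s^{-2}\log\mathbb E_1e^{\theta\Lambda}=s^{-2}\log\mathbb E_0e^{(\theta+1)\Lambda}\to\frac{\theta(\theta+1)}2$$
for all real $\theta$. The limit is finite and differentiable. By the Gärtner–Ellis theorem [21, Thm. 2.3.6], $\Lambda/s^2$ therefore satisfies under $\mathbb P_1$ a large deviation principle with speed $s^2$ and rate function $r\mapsto\frac12(r-\frac12)^2$. In particular,
$$\mathbb P_1(\Lambda<-2\gamma s^2)\ge e^{-(1-\gamma+o(1))\lambda}.$$
Both $\Lambda$ and $\Lambda'$ are within $\gamma s^2$ of the same variable $\tilde\Lambda$, except with probability $e^{-\omega(\lambda)}$, by Lemma 2.2. Hence
$$\mathbb P_1(\Lambda\le0,\ \Lambda'\le0)\ge e^{-(1-\gamma+o(1))\lambda}.\tag{13}$$

On $\{\Lambda\le0\}$, the density $d\mathbb P_1/d\mathbb P_0$ is at most $1$. Thus $\mathbb P_1(\mathcal E^c,\ \Lambda\le0)\le e^{-\lambda}$, and the same bound holds for the second opening.

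To control equal messages, set $\phi_k\triangleq\mathbb P_1(K=k,\ \Lambda\le0\mid\Omega)$, and let $g(\Omega)$ maximize $\phi_k$. Conditional independence and Lemma 4 give
$$\begin{aligned}\mathbb P_1(K=K',\ \Lambda\le0,\ \Lambda'\le0)&=\mathbb E_1\sum_k\phi_k^2\le\mathbb E_1\phi_{g(\Omega)}\\&=\mathbb P_1(K=g(\Omega),\ \Lambda\le0)\\&\le\mathbb P_0(K=g(\Omega))\le2e^{-\lambda}.\end{aligned}$$
Removing these three events from (13) leaves
$$p\ge e^{-(1-\gamma+o(1))\lambda}-4e^{-\lambda}>e^{-\lambda}$$
for large $n$. This contradicts binding.

*d) Fixed errors.* Fix $s$ with $0<s<z_{\epsilon+\eta}+z_\delta$. By (8) and convergence of moment generating functions, $\Lambda$ converges in distribution to $\mathcal N(-s^2/2,s^2)$ under $\mathbb P_0$ and to $\mathcal N(s^2/2,s^2)$ under $\mathbb P_1$.

For any function $g$, let $\mathcal H_g\triangleq\mathcal E\cap\{K\ne g(\Omega)\}$. Lemma 4 gives $\mathbb P_0(\mathcal H_g)\ge1-\epsilon-\eta-o(1)$. Put $r\triangleq sz_{\epsilon+\eta}-s^2/2$, so that $\mathbb P_0(\Lambda\le r)\to1-\epsilon-\eta$. The event $\{\Lambda\le r\}$ minimizes $\mathbb P_1(\cdot)-e^r\mathbb P_0(\cdot)$ over all events. Therefore
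$$\liminf\mathbb P_1(\mathcal H_g)\ge\lim\mathbb P_1(\Lambda\le r)=\Phi(z_{\epsilon+\eta}-s)>\delta .$$
Taking $g$ to be the extractor contradicts $\delta$-extractability.

For binding, redefine $\phi_k\triangleq\mathbb P_1(K=k,\ \mathcal E\mid\Omega)$. Let $\phi\triangleq\sum_k\phi_k$, and let $g(\Omega)$ maximize $\phi_k$. For large $n$,
$$p=\mathbb E_1\sum_k\phi_k(\phi-\phi_k)\ge\mathbb E_1\big[(\phi-\phi_{g(\Omega)})^2\big]\ge\mathbb P_1(\mathcal H_g)^2>\delta^2,$$
which contradicts $\delta^2$-binding.

*e) Asymptotic behavior.* In both regimes, (12) fails for all large $n$. By (6), this means that
$$nC-\log M>\frac{\kappa-\gamma}{\sqrt{\kappa+\gamma}}\,s\sqrt n\,\Big(\frac12\log\frac n{s^2}+O(1)\Big).$$
Substituting the value of $s$ from c) and letting $\gamma\downarrow0$ proves (i). Letting $\gamma\downarrow0$ and $s\uparrow z_{\epsilon+\eta}+z_\delta$ proves (ii). ∎

Since $M_e^*\le M^*$, the two theorems together give the exact expansions.

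**Corollary 1.** *If $\lambda\to\infty$ and $\lambda=o(n)$, then*
$$\log M^*(n,e^{-\lambda},e^{-\lambda},e^{-\lambda})=nC-\big(\sqrt{2\kappa}+o(1)\big)\sqrt{n\lambda}\,\log\frac n\lambda,\tag{14}$$
*and the same holds for $M_e^*$. If $\epsilon,\delta>0$ are fixed with $\epsilon+\delta<1$, and $\eta_n\to0$ with $\log(1/\eta_n)=o(\log^2n)$, then*
$$\log M_e^*(n,\epsilon,\eta_n,\delta)=nC-\frac{z_\epsilon+z_\delta}2\sqrt{\kappa n}\,\log n+o(\sqrt n\log n).\tag{15}$$

For the upper bound in (15), apply Theorem 2(ii) with a fixed $\eta$ and then let $\eta\downarrow0$.

**Example 1.** For a BSC with crossover probability $q\in(0,\frac12)$, the capacity is the binary entropy $\mathbb H_b(q)$, and $\kappa=q(1-q)/(1-2q)^2$. Expansion (14) reads
$$\log M^*=n\mathbb H_b(q)-(1+o(1))\frac{\sqrt{2q(1-q)\,n\lambda}}{1-2q}\log\frac n\lambda .$$

**Remark 1.** Let $\kappa>0$, and require all three errors to be at most $e^{-nE}$. As $E\downarrow0$, the gap between $C$ and the optimal rate is $(1+o(1))\sqrt{2\kappa E}\log(1/E)$, whether the rate is defined by a lower or an upper limit in $n$. Otherwise, one could choose $E_j\downarrow0$ and increasing blocklengths $n_j$ with $n_jE_j\to\infty$ along which (14) fails.

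**Remark 2.** Let $\kappa>0$, and fix the errors with $\epsilon+\eta+\sqrt\delta<1$. Theorems 1 and 2 show that $nC-\log M^*(n,\epsilon,\eta,\delta)=\Theta(\sqrt n\log n)$, so no normal approximation with finite dispersion holds. The coefficient lies between $\frac12\sqrt\kappa\,(z_{\epsilon+\eta}+z_{\sqrt\delta})$ and $\frac12\sqrt\kappa\,(z_\epsilon+z_\delta)$. We do not determine it exactly, nor the coefficient for $M_e^*$ at fixed $\eta$. When $\kappa=0$, as for the erasure channel, our results show that the logarithmic term is absent but do not identify the next one.

## Appendix A: Proof of Lemma 1

Suppose $w(x)>0$, and let $\bar W_x\triangleq\sum_{x'}\mu_x(x')W_{x'}$, so that $\bar W_x\ll W_x$. On the support of $W_x$, define $u_x\triangleq w(x)(\bar W_x/W_x-1)$. If $w(x)=0$, set $u_x\triangleq0$ on that support. The first two identities in (3) and identity (4) follow directly.

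Let $x'\ne x$ satisfy $W_{x'}\ll W_x$, so that $w(x)>0$. By optimality of $\mu_x$, the derivative of $\chi_2(\cdot\|W_x)$ at $\bar W_x$ in the direction $W_{x'}-\bar W_x$ is nonnegative. This gives
$$\mathbb E_{W_{x'}}u_x\ge\mathbb E_{\bar W_x}u_x=w(x)\chi_2(\bar W_x\|W_x)=1.$$
Every other $W_{x'}$ puts positive mass outside the support of $W_x$. Setting $u_x$ equal to a sufficiently large constant there completes (3).

For (5), recall that $\mathbb H(X|Y)=\min_R\sum_{x,y}P(x)W_x(y)\log(1/R(x|y))$. Restrict $R$ to have all entries at least $\zeta/|\mathcal X|$, where $\zeta\in(0,1)$. Mixing with the uniform distribution shows that the minimum increases by at most $-\log(1-\zeta)$. The objective is now continuous, linear in $P$, and convex in $R$, on compact convex sets. The minimax theorem gives an $R_\zeta$ satisfying (5) with $C-\log(1-\zeta)$ in place of $C$. Any limit point as $\zeta\downarrow0$ satisfies (5). ∎

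## Appendix B: Proof of Lemma 2

Below, the *past* at index $i$ comprises $A$, $B$, $X_i$, and everything generated before $(\tilde X_i,Y_i)$. It determines whether $i$ is active.

*Part 1.* At an active index with $X_i=x$, the conditional probability of $(\tilde X_i,Y_i)=(\tilde x,y)$ is $W_x(y)\Gamma(\tilde x|x,y)$ under $\mathbb P_0$. By (7), it is $1+\alpha u_x(y)$ times as large under $\mathbb P_1$. The density ratio of $G$ is $e^{\sigma G-\sigma^2/2}$, and all other transitions agree. Hence $d\mathbb P_1/d\mathbb P_0=e^\Lambda$.

A Taylor expansion and (3) give
$$\psi(x)\triangleq\log\mathbb E_{W_x}(1+\alpha u_x)^\theta=\frac{\theta(\theta-1)}2\alpha^2w(x)+O(\alpha^3).$$
Integrating first over $G$ and then conditioning successively on the past yields
$$\mathbb E_0\exp\Big(\theta\Lambda-\sum_{i\text{ active}}\psi(X_i)-\frac{\theta(\theta-1)}2\sigma^2\Big)=1 .$$
Since $\alpha^2v+\sigma^2=s^2$, the subtracted terms add up to $\frac12\theta(\theta-1)s^2+O(n\alpha^3)$ on every sample path. As $n\alpha^3=O(\alpha s^2)=o(s^2)$, this proves (8).

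*Part 2.* Define
$$\tilde\Lambda\triangleq\alpha\sum_{i\text{ active}}u_{\tilde X_i}(Y_i)+\frac{\alpha^2v}2+\sigma G-\frac{\sigma^2}2,$$
which is a function of $\Omega$. Then $\Lambda-\tilde\Lambda$ is the sum, over active $i$, of
$$\xi_i\triangleq\log\big(1+\alpha u_{X_i}(Y_i)\big)-\alpha u_{\tilde X_i}(Y_i)-\frac{\alpha^2w(X_i)}2 .$$
Work under $\mathbb P_1$, conditionally on the past, with $X_i=x$. By (3) and (4), the first term has mean $\alpha^2w(x)/2+O(\alpha^3)$. The second has mean zero because $Y_i\sim W_{\tilde X_i}$. Thus $\xi_i$ has mean $O(\alpha^3)$.

If $\tilde X_i=X_i$, then $\xi_i=O(\alpha^2)$. The alternative has probability $O(\alpha)$, and then $\xi_i=O(\alpha)$. The second moment of $\xi_i$ is therefore $O(\alpha^3)$. For fixed real $\theta$, the conditional mean of $e^{\theta\xi_i}$ is consequently $e^{O(\alpha^3)}$, and $\mathbb E_1e^{\theta(\Lambda-\tilde\Lambda)}=e^{o(s^2)}$. The Chernoff bound gives
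$$\mathbb P_1(|\Lambda-\tilde\Lambda|>\gamma s^2)\le2e^{-(\theta\gamma-o(1))s^2}$$
for every fixed $\theta>0$, which proves the claim.

*Part 3.* Under $\mathbb P_1$, the probability of a realization of $(A,B,F,\tilde{\mathbf X},\mathbf Y)$ is a product of two factors.

- The first is a function of $(A,F,\tilde{\mathbf X})$. It collects the probability of $A$, the indicator that Alice's messages in $F$ are consistent with $A$, and the probability of $\tilde{\mathbf X}$ given the prescribed sequence $\mathbf X$, which is a function of $(A,F)$.
- The second is a function of $(B,\mathbf Y,F,\tilde{\mathbf X})$. It collects the probability of $B$, the indicator that Bob's messages in $F$ are consistent with $(B,\mathbf Y)$, and $\prod_iW_{\tilde X_i}(Y_i)$.

Fixing $N$ multiplies the first factor by an indicator depending on $(A,F)$. The density of $G$ depends only on $N$. Hence $A$ is conditionally independent of $(B,\mathbf Y,G)$ given $(\tilde{\mathbf X},N,F)$. ∎

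## Appendix C: Proof of Lemma 3

We use the leftover hashing argument [22]. Let $P^*(\mathbf x|\mathbf y)$ be the posterior of the input under $P^*$. By (1), there is a constant $c_1$ such that, with $m\triangleq nC-c_1\sqrt{n\lambda}$, the event $\mathcal G\triangleq\{P^*(\mathbf X|\mathbf Y)\le e^{-m}\}$ has probability at least $1-e^{-\lambda}/4$.

Fix a strategy of Bob and his coins. The pair $U$ of Alice's replies is a function of $(\mathbf X,\mathbf Y)$ with at most $L_1L_2$ values. Bob's view is determined by $(\mathbf Y,U,h_3,k+h_3(\mathbf X))$.

For a realization $(\mathbf y,j)$ of $(\mathbf Y,U)$, let $f(\mathbf x)\triangleq\mathbb P(\mathbf X=\mathbf x,\mathbf Y=\mathbf y,U=j,\mathcal G)$. Pairwise independence of the values of $h_3$ and the Cauchy–Schwarz inequality give
$$\mathbb E_{h_3}\sum_{k\in\mathbb Z_M}\Big|\sum_{\mathbf x}f(\mathbf x)\Big(\mathbb 1\{h_3(\mathbf x)=k\}-\frac1M\Big)\Big|\le\sqrt{M\sum_{\mathbf x}f(\mathbf x)^2}\le\sqrt{Me^{-m}\,\mathbb P(\mathbf y)\,\mathbb P(\mathbf y,j)} .$$
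We sum over $j$, using Cauchy–Schwarz again, and then over $\mathbf y$. Replacing $h_3(\mathbf X)$ by an independent uniform variable thus changes the distribution of Bob's view by at most
$$\tfrac14e^{-\lambda}+\tfrac12\sqrt{ML_1L_2e^{-m}}$$
in variational distance. For $M=\lfloor e^{m-2\lambda}/(4L_1L_2)\rfloor$, this is at most $e^{-\lambda}/2$. The modified view does not depend on the message, so the triangle inequality gives $e^{-\lambda}$-hiding. This $M$ satisfies (10), since $\lambda+\log n=O(\sqrt{n\lambda})$. ∎

## Appendix D: Proof of Lemma 4

We construct a short list of messages from Bob's view alone that almost always contains $K$ when $g(\Omega)=K$. All probabilities refer to $\mathbb P_0$. Since $G$ is independent of the other variables, we fix its value and omit it. Put
$$\ell\triangleq n\alpha\log(1/\alpha),\qquad\beta\triangleq\gamma/8,\qquad D\triangleq d(\mathbf X,\tilde{\mathbf X}).$$
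By (6), each of $n\alpha$, $\ell$, $\ell^2/n$, and $n$ is $\omega(s^2)$. Also, $\log n=o(\ell)$ and $\ell=o(n)$.

*a) Typical events.* Let $\imath(x,y)\triangleq-\log R(x|y)$. By (5), it is bounded on pairs with $W_x(y)>0$, and $\imath(X_i,Y_i)$ has conditional mean at most $C$ given the past. By (7), the conditional probability of $\tilde X_i\neq X_i$ at an active index is $\alpha w(X_i)(1+O(\alpha))$.

Fix a small constant $\zeta>0$. By (1), the following inequalities fail with probabilities $O(e^{-c\ell^2/n})$, $O(e^{-cn\alpha})$, and $O(e^{-cn})$, respectively:
$$\sum_i\imath(X_i,Y_i)\le nC+\beta\ell,\tag{16}$$
$$|D-\alpha v|\le\beta n\alpha,\tag{17}$$
$$\Big|\sum_i\mathbb 1\{X_i=x\}\big(\mathbb 1\{Y_i=y\}-W_x(y)\big)\Big|\le\zeta n\quad\text{for all }x,y.\tag{18}$$
The event $\mathcal T$ that all three hold therefore has probability $1-e^{-\omega(s^2)}$. On $\mathcal T$, we have $D=O(n\alpha)=o(\ell)$.

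*b) Candidate inputs.* Define
$$\mathcal S_1(\mathbf y)\triangleq\Big\{\tilde{\mathbf x}:\sum_i\imath(\tilde x_i,y_i)\le nC+2\beta\ell\Big\}.$$
Since $\prod_iR(\cdot|y_i)$ is a distribution, $|\mathcal S_1(\mathbf y)|\le e^{nC+2\beta\ell}$. We have $W_{\tilde X_i}(Y_i)>0$ almost surely, so (16) and $D=o(\ell)$ imply $\tilde{\mathbf X}\in\mathcal S_1(\mathbf Y)$ on $\mathcal T$.

A smaller set suffices when $v<(\kappa-\beta)n$. An inactive index would force $v>n\kappa-\max_xw(x)$, so in this case all indices are active for large $n$. The type of $\mathbf X$ then lies in the compact set $\{P:\sum_xP(x)w(x)\le\kappa-\beta\}$. By (2), this set contains no maximizer of $\mathbb H(X|Y)$. Hence $\mathbb H(X|Y)\le C-2c_0$ on it for some $c_0>0$.

Let $\mathcal S_0(\mathbf y)$ be the set of sequences whose empirical conditional entropy given $\mathbf y$ is at most $C-c_0$. Counting types gives
$$|\mathcal S_0(\mathbf y)|\le(n+1)^{|\mathcal X||\mathcal Y|}e^{n(C-c_0)}.$$
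For $\zeta$ small enough, (18), the bound $D=o(n)$, and continuity of entropy imply $\tilde{\mathbf X}\in\mathcal S_0(\mathbf Y)$ on $\mathcal T\cap\{v<(\kappa-\beta)n\}$.

*c) The list.* Set $J\triangleq e^{(\kappa-4\beta)\ell}$, and let $\mathcal N_n$ be the set of possible values of $N$. The list $\mathcal L(V)$ consists of the messages $k$ for which $g(\tilde{\mathbf x},\nu,V)=k$ holds either

- for at least one pair $(\tilde{\mathbf x},\nu)\in\mathcal S_0(\mathbf Y)\times\mathcal N_n$, or
- for at least $J$ pairs $(\tilde{\mathbf x},\nu)\in\mathcal S_1(\mathbf Y)\times\mathcal N_n$.

Its size is at most $|\mathcal N_n|\,(|\mathcal S_0|+|\mathcal S_1|/J)$. By (12),
$$\frac{|\mathcal L(V)|}M\le n^{O(1)}\big(e^{-c_0n+o(n)}+e^{-2\beta\ell}\big)=e^{-\omega(s^2)}.$$
Hiding gives $\mathbb P_0(k\in\mathcal L(V)\mid K=k)\le\eta+\mathbb P_0(k\in\mathcal L(V)\mid K=1)$ for every $k$. Averaging over $k$ yields
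$$\mathbb P_0(K\in\mathcal L(V))\le\eta+e^{-\omega(s^2)}.\tag{19}$$

*d) Correct guesses outside the list.* Condition on $(A,V)$, which determines $K$, $\mathbf X$, $\mathbf Y$, and $N$. Suppose that $K\notin\mathcal L(V)$, and consider the event $\mathcal T\cap\{g(\Omega)=K\}$.

If $v<(\kappa-\beta)n$, this event is empty, because $\tilde{\mathbf X}\in\mathcal S_0(\mathbf Y)$ would put $K$ in the list.

Otherwise, the event requires $\tilde{\mathbf X}$ to be one of fewer than $J$ sequences in $\mathcal S_1(\mathbf Y)$. By (17), it also requires $D\ge(\kappa-2\beta)n\alpha$. Given $(A,V)$, the symbols $\tilde X_i$ are independent, and (7) shows that each value different from $X_i$ has probability at most $c\alpha$. For large $n$, each such sequence therefore has probability at most
$$(c\alpha)^D\le e^{-(\kappa-3\beta)\ell}.$$
The conditional probability of the event is thus at most $Je^{-(\kappa-3\beta)\ell}=e^{-\beta\ell}$.

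Adding this bound, (19), and $\mathbb P_0(\mathcal T^c)$ proves the lemma. ∎

## References

[1] M. Blum, "Coin flipping by telephone: A protocol for solving impossible problems," *SIGACT News*, 1983.

[2] C. Crépeau and J. Kilian, "Achieving oblivious transfer using weakened security assumptions," in *Proc. FOCS*, 1988.

[3] A. Winter, A. C. A. Nascimento, and H. Imai, "Commitment capacity of discrete memoryless channels," in *Cryptography and Coding*, 2003, arXiv:cs/0304014.

[4] A. C. A. Nascimento, J. Barros, S. Skludarek, and H. Imai, "The commitment capacity of the Gaussian channel is infinite," *IEEE Trans. Inf. Theory*, 2008.

[5] P. Colomer, C. Deppe, H. Boche, and A. Winter, "Commitment over Gaussian channels with deterministic identification codes," arXiv:2610.12413, 2026.

[6] C. Crépeau, R. Dowsley, and A. C. A. Nascimento, "On the commitment capacity of unfair noisy channels," *IEEE Trans. Inf. Theory*, 2020, arXiv:1905.10921.

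[7] A. J. Budkuley, P. Joshi, M. Mamindlapally, and A. K. Yadav, "On reverse elastic channels and the asymmetry of commitment capacity under channel elasticity," arXiv:2111.08477, 2021.

[8] M. Hayashi and N. A. Warsi, "Commitment capacity of classical-quantum channels," *IEEE Trans. Inf. Theory*, 2023.

[9] R. A. Chou and M. R. Bloch, "Multiuser commitment over noisy channels," arXiv:2411.05987, 2024.

[10] Y. Polyanskiy, H. V. Poor, and S. Verdú, "Channel coding rate in the finite blocklength regime," *IEEE Trans. Inf. Theory*, 2010.

[11] M. Hayashi, H. Tyagi, and S. Watanabe, "Secret key agreement: General capacity and second-order asymptotics," *IEEE Trans. Inf. Theory*, 2016.

[12] H. Tyagi and S. Watanabe, "Converses for secret key agreement and secure computing," *IEEE Trans. Inf. Theory*, 2015, arXiv:1404.5715.

[13] B. A. Bash, D. Goeckel, and D. Towsley, "Limits of reliable communication with low probability of detection on AWGN channels," *IEEE J. Sel. Areas Commun.*, 2013.

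[14] M. R. Bloch, "Covert communication over noisy channels: A resolvability perspective," *IEEE Trans. Inf. Theory*, 2016.

[15] L. Wang, G. W. Wornell, and L. Zheng, "Fundamental limits of communication with low probability of detection," *IEEE Trans. Inf. Theory*, 2016.

[16] K. S. K. Arumugam and M. R. Bloch, "Embedding covert information in broadcast communications," arXiv:1808.09556, 2018.

[17] I. Damgård, J. Kilian, and L. Salvail, "On the (im)possibility of basing oblivious transfer and bit commitment on weakened security assumptions," in *Proc. EUROCRYPT*, 1999.

[18] M. Hayashi, "Secure list decoding and its application to bit-string commitment," arXiv:2103.11548, 2021.

[19] D. A. Freedman, "On tail probabilities for martingales," *Ann. Probab.*, 1975.

[20] C. Schaffner, "Cryptography in the bounded-quantum-storage model," Ph.D. thesis, 2007, arXiv:0709.0289.

[21] A. Dembo and O. Zeitouni, *Large Deviations Techniques and Applications*, 2nd ed. Springer, 1998.

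[22] J. Håstad, R. Impagliazzo, L. A. Levin, and M. Luby, "A pseudorandom generator from any one-way function," *SIAM J. Comput.*, 1999.
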